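\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An elementary proof of the failure of $C^1$ regularity in the $\sigma_k$-Loewner--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Li, Nguyen and Xiong proved that, for $k\ge 2$, the $\sigma_k$-Loewner--Nirenberg problem has no $C^1$ viscosity solution on a bounded smooth domain $\Omega\subset\R^n$ with disconnected boundary. Their proof combines regularity near $\pa\Omega$ with the theory of area-minimizing hypersurfaces. We give a short proof whose only analytic tool is the Poisson integral on a ball. It consists in maximizing the product of a function and one of its translates at a mountain pass level. The argument applies to subsolutions and needs no regularity of $\pa\Omega$. It also recovers the companion theorem of the same authors on mean convex boundaries.
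\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge 3$. The Schouten tensor of a conformally flat metric $g_u=u^{\frac{4}{n-2}}|dx|^2$, $u>0$, is represented by the conformal Hessian
\[
A^{u}= -\frac{2}{n-2}u^{-\frac{n+2}{n-2}} \nabla^2 u+\frac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}} \nabla u \otimes \nabla u-\frac{2}{(n-2)^2}u^{-\frac{2n}{n-2}} |\nabla u|^2 I .
\]
We write $\lambda(M)$ for the eigenvalues of a symmetric matrix $M$, $\sigma_k$ for the $k$-th elementary symmetric function, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\subset\R^n$. Given a bounded domain $\Omega\subset\R^n$, put $d(x)=\dist(x,\pa\Omega)$ and $N_k=2^{-k}\binom nk$. The $\sigma_k$-Loewner--Nirenberg problem is
\begin{equation}\label{eq:LN}
\sigma_k(\lambda(-A^u))=N_k,\quad \lambda(-A^u)\in\Gamma_k,\quad u>0\quad\text{in }\Omega,
\end{equation}
\begin{equation}\label{eq:BC}
u(x)\to\infty\quad\text{as } d(x)\to0 .
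\end{equation}

Solutions are understood in the viscosity sense of Li \cite{Li}. For $\Lambda\subset\R^n$, we say that a positive continuous function $u$ satisfies $\lambda(-A^u)\in\Lambda$ \emph{in the viscosity sense} if $\lambda(-A^\phi(x))\in\Lambda$ whenever $\phi$ is $C^2$ near $x$, $\phi\ge u$ near $x$ and $\phi(x)=u(x)$. By definition, a viscosity solution of \eqref{eq:LN} has this property with $\Lambda=\{\lambda\in\Gamma_k:\sigma_k(\lambda)\ge N_k\}$. The other half of the definition, which concerns test functions from below, will not be needed.

For $k=1$ and smooth $\pa\Omega$, Loewner and Nirenberg \cite{LoNi} showed that there is exactly one solution and that it is smooth.

For $k\ge2$ and smooth $\pa\Omega$, there is exactly one continuous viscosity solution, and it is locally Lipschitz. This is due to Gonz\'alez, Li and Nguyen \cite{GLN}, who used the comparison principle of Li, Nguyen and Wang \cite{LNW}. Further regularity depends on the domain. On an annulus, Chang, Han and Yang \cite{CHY} ruled out radial $C^2$ solutions, and Li and Nguyen \cite{LN} showed that the gradient of the solution jumps across a sphere. Singularities of this type are studied by Duncan and Nguyen \cite{DN}. On convex domains, in contrast, Wu and Zhou \cite{WZ} recently proved that the solution is smooth.

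The purpose of this note is to give an elementary proof of the following theorem of Li, Nguyen and Xiong.

\begin{thm}[{\cite[Theorem 1.1]{LNX}}]\label{thm:main}
Let $n\ge3$ and $2\le k\le n$, and let $\Omega\subset\R^n$ be a bounded domain whose boundary is smooth and disconnected. Then no function in $C^1(\Omega)$ solves \eqref{eq:LN}--\eqref{eq:BC}. In particular, the locally Lipschitz viscosity solution is not of class $C^1(\Omega)$.
\end{thm}

The proof in \cite{LNX} has three parts. First, barriers and a theorem of Savin \cite{Savin} give regularity near $\pa\Omega$, so that the hypersurfaces $\{d=\delta\}$ are mean convex for $g_u$ when $\delta$ is small. Second, an obstacle problem and the regularity theory for almost minimizers of perimeter produce a $g_u$-minimal hypersurface, possibly singular. Third, such a hypersurface is excluded by an integral inequality, obtained through smooth approximation and a cut-off near the singular set. We use none of these. In particular, the boundary expansion \cite[Theorem 1.3]{LNX}, which is of independent interest and is not reproved here, is not needed for Theorem \ref{thm:main}.

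What we prove is the following stronger statement. It involves no equation, no regularity of $\pa\Omega$ and no rate of blow-up.

\begin{thm}\label{thm:conn}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain. Suppose that a positive function $u\in C^1(\Omega)$ satisfies \eqref{eq:BC}, and that $\lambda(-A^u)\in\bar\Gamma_2$ in $\Omega$ in the viscosity sense. Then $\pa\Omega$ is connected.
\end{thm}

With a different auxiliary function, the same argument gives the second non-existence theorem of \cite{LNX}. Mean curvature is taken with respect to the inner normal, with the sign for which a Euclidean ball is mean convex.

\begin{thm}[{\cite[Theorem 1.2]{LNX}}]\label{thm:mc}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with $C^2$ boundary. Suppose that a positive function $u\in C^1(\bar\Omega)$ satisfies $\lambda(-A^u)\in\bar\Gamma_2$ in $\Omega$ in the viscosity sense, and that the mean curvature of $\pa\Omega$ with respect to $g_u$ is non-negative. Then $\pa\Omega$ is connected.
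\end{thm}

Besides \cite{LNX}, the closest earlier work is that of Fang and Gursky \cite{FG}. They consider smooth conformal factors which are strictly admissible and have no critical points near the boundary. By Morse theory they show that $H_q(\Omega;\mathbb Z)=0$ for $q>n-k$, and they deduce that the boundary is connected when $k\ge2$. Their results also hold on manifolds whose background Schouten tensor has eigenvalues in $\bar\Gamma_k$. Obstructions to smooth solutions are obtained by way of minimal submanifolds in \cite{Obs}. For analogous connectedness results in complex analysis, see Andrist \cite{And}.

Our proof shares with \cite{FG} the observation that the curvature condition is easiest to use at critical points of the conformal factor. However, the results of \cite{FG} do not cover Theorem \ref{thm:main}. A $C^1$ solution need not have a Hessian at its critical points, and \eqref{eq:LN} gives no positive lower bound for the sum of the $n-1$ smallest eigenvalues of $-A^u$. Subsection \ref{ssec:setup} explains how we deal with these two points and lists the classical ideas involved.

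Finally, $\Gamma_2$ can be replaced by other cones.

\begin{thm}\label{thm:cone}
Let $\Gamma\subset\R^n$ be an open convex symmetric cone with vertex at the origin such that $\Gamma_n\subset\Gamma$ and $(1,0,\dots,0)\notin\Gamma$. Then Theorems \ref{thm:conn} and \ref{thm:mc} hold with $\bar\Gamma$ in place of $\bar\Gamma_2$.
\end{thm}

Thus Theorem \ref{thm:main} extends to equations $f(\lambda(-A^u))=1$, $\lambda(-A^u)\in\Gamma$, for all such cones. The case $\Gamma\subset\Gamma_2$ is the second assertion of \cite[Theorem 1.6]{LNX}.

Section \ref{sec:conn} contains the complete proof of Theorems \ref{thm:main} and \ref{thm:conn}. Theorems \ref{thm:mc} and \ref{thm:cone} are derived in Section \ref{sec:ext}.

\section{Failure of $C^1$ regularity: Theorems \ref{thm:main} and \ref{thm:conn}}\label{sec:conn}

\subsection{Setting and outline of the argument}\label{ssec:setup}

By a hyperplane we mean an $(n-1)$-dimensional linear subspace $T$ of $\R^n$. If $e$ is a unit normal to $T$, the trace on $T$ of a symmetric matrix $M$ is $\tr_TM=\tr M-Me\cdot e$. All we need to know about $\Gamma_2$ is the following fact, which is \cite[Lemma 2.1]{LN}:
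\begin{equation}\label{eq:alg}
\lambda(M)\in\bar\Gamma_2\quad\Longrightarrow\quad \tr_TM\ge0\ \text{ for every hyperplane }T.
\end{equation}
Indeed, $\tr M\ge0$ and $|M|^2=(\tr M)^2-2\sigma_2(\lambda(M))\le(\tr M)^2$, so $Me\cdot e\le|M|\le\tr M$.

Write $u=e^{\frac{n-2}{2}w}$. For $u\in C^2$ one has $A^u=e^{-2w}S(w)$, where
\[
S(w)=-\nabla^2w+\nabla w\otimes\nabla w-\tfrac12|\nabla w|^2I .
\]
Adding a constant to $w$ does not change $S(w)$. Hence, by \eqref{eq:alg}, if $\lambda(-A^u)\in\bar\Gamma_2$ in the viscosity sense, then for every hyperplane $T$ and every $\varphi$ of class $C^2$ near a point $x\in\Omega$,
\begin{equation}\label{eq:visc}
w-\varphi\text{ has a local maximum at }x\quad\Longrightarrow\quad\tr_TS(\varphi)(x)\le0 .
\end{equation}

\begin{prop}\label{prop:key}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain, and let $w\in C^1(\Omega)$ satisfy \eqref{eq:visc}. Suppose that there is $\psi\in C^2(\Omega)$ such that, with $v=w-\psi$,
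\begin{enumerate}
\item[(a)] $v(x)\to\infty$ as $d(x)\to0$;
\item[(b)] $\tr_TS(\psi)>0$ at every critical point of $v$, for every hyperplane $T$.
\end{enumerate}
Then $\pa\Omega$ is connected.
\end{prop}

The two theorems follow at once from this proposition.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:conn}]
Take for $\psi$ the function which defines a round metric:
\begin{equation}\label{eq:round}
\psi_0=-\ln(1+|x|^2),\qquad S(\psi_0)=\frac{2}{(1+|x|^2)^2}\,I .
\end{equation}
Then (a) follows from \eqref{eq:BC}, and (b) is clear. This gives Theorem \ref{thm:conn}. Since $\Gamma_k\subset\Gamma_2$ for $k\ge2$, Theorem \ref{thm:main} is a special case.
\end{proof}

The proposition is proved in three steps.

\medskip
\noindent\underline{Step 1:} Near each of its critical points, $v$ is strictly subharmonic along every hyperplane. The strictness comes from $\psi$ and not from the equation.

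\medskip
\noindent\underline{Step 2:} If $\pa\Omega$ is disconnected, some set $\{v>c\}$ splits into two open pieces at distance zero from each other.

\medskip
\noindent\underline{Step 3:} We translate one piece slightly so that it overlaps the other, and maximize $(v(x)-c)(v(x+h)-c)$ on the overlap. At the maximum the two gradients point in opposite directions, so both are small. Step 1 is then violated on a hyperplane orthogonal to them.

\medskip
Step 1 is a simple instance of the restriction principle of Harvey and Lawson \cite{HL}, and we include its proof. The number $c$ in Step 2 is a mountain pass level as in \cite{AR}. Step 3 is in the spirit of the sliding method \cite{BN}, of two-point maximum principles \cite{Kor}, and of Frankel's theorem \cite{Fra} on the intersection of minimal hypersurfaces. No result of these papers is used.

For the rest of this section, $w$, $\psi$ and $v$ are as in Proposition \ref{prop:key}.

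\subsection{Step 1: A mean value inequality near critical points}

\begin{lem}\label{lem:mean}
Let $x_*$ be a critical point of $v$. There are an open ball $B\subset\Omega$ centered at $x_*$ and a constant $\kappa>0$ such that, for every $x\in B$, every hyperplane $T$ and all small $r>0$,
\begin{equation}\label{eq:mean}
\frac1{|T_r|}\int_{T_r}v(x+z)\,dS(z)\ge v(x)+\kappa r^2,\qquad T_r:=\{z\in T:|z|=r\}.
\end{equation}
In particular, $v$ has no local maximum in $\Omega$.
\end{lem}

\begin{proof}
The matrix $M=-\nabla^2\psi+\nabla w\otimes\nabla w-\frac12|\nabla w|^2I$ is continuous in $\Omega$ and equals $S(\psi)$ at $x_*$. By (b) and the compactness of the set of hyperplanes, we can choose $B$ and $\kappa>0$ so that $\tr_TM>2(n-1)\kappa$ in $B$ for all $T$.

Suppose that $\varphi$ is $C^2$ near $y\in B$ and that $v-\varphi=w-(\varphi+\psi)$ has a local maximum at $y$. Then $\nabla(\varphi+\psi)(y)=\nabla w(y)$, so $S(\varphi+\psi)(y)=M(y)-\nabla^2\varphi(y)$. By \eqref{eq:visc},
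\begin{equation}\label{eq:strict}
\tr_T\nabla^2\varphi(y)>2(n-1)\kappa .
\end{equation}

Now choose orthonormal coordinates $(y',y_n)$ in which $x=0$ and $T=\{y_n=0\}$. Let $r$ be so small that the cylinder $Q=\{|y'|\le r,\ |y_n|\le r\}$ lies in $B$. The Poisson integral provides a function $\xi(y')$, continuous for $|y'|\le r$ and smooth for $|y'|<r$, such that $\xi-\kappa|y'|^2$ is harmonic and $\xi=v(\cdot,0)$ on $\{|y'|=r\}$. By the mean value property, the left side of \eqref{eq:mean} equals $\xi(0)+\kappa r^2$.

If \eqref{eq:mean} fails, then $m:=v(0)-\xi(0)>0$. The compact set $\{y\in\pa Q:v(y)-\xi(y')\ge m\}$ does not meet $\{y_n=0\}$. Hence, for large $L$, the function $\varphi=\xi(y')+Ly_n^2$ satisfies $v-\varphi<m$ on $\pa Q$, while $(v-\varphi)(0)=m$. So $v-\varphi$ has a maximum in the interior of $Q$. As $\tr_T\nabla^2\varphi=2(n-1)\kappa$, this contradicts \eqref{eq:strict}.

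Finally, a local maximum point would be a critical point at which \eqref{eq:mean} fails.
\end{proof}

\subsection{Step 2: The mountain pass level}

Assume from now on, for contradiction, that $\pa\Omega$ is the union of two disjoint non-empty compact sets $F_1$ and $F_2$. Put $\delta=\frac13\dist(F_1,F_2)$. By (a), every set $\{v\le t\}$ is compact. Fix $t_0$ so large that $\{v>t_0\}\subset\{d<\delta\}$. Then
\begin{equation}\label{eq:ends}
\{v>t_0\}=V_1\cup V_2,\qquad\dist(V_1,V_2)\ge\delta,
\end{equation}
where the sets $V_i=\{x\in\Omega:v(x)>t_0,\ \dist(x,F_i)<\delta\}$ are non-empty by (a). Define
\[
c=\sup_\gamma\,\min_\gamma v,
\]
where $\gamma$ ranges over all paths in $\Omega$ from $V_1$ to $V_2$. Such paths exist because $\Omega$ is connected, and each of them meets $\{v\le t_0\}$. Thus $-\infty<c\le t_0$.

Let $U_1$ be the union of the components of $\{v>c\}$ which meet $V_1$, and let $U_2$ be the union of the other components. These sets are open and disjoint, and $v=c$ on $\Omega\cap\pa U_i$. Clearly $V_1\subset U_1$. Also $V_2\subset U_2$, since by the definition of $c$ no path in $\{v>c\}$ joins $V_1$ to $V_2$.

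\begin{lem}\label{lem:touch}
$\dist(U_1,U_2)=0$.
\end{lem}

\begin{proof}
Suppose that $\dist(U_1,U_2)=2r>0$, and let $E=\{x\in\Omega:\dist(x,U_1)=r\}$. Every path in $\Omega$ from $V_1$ to $V_2$ meets $E$. If $x\in E$, the open ball $B_r(x)$ misses $U_1\cup U_2$, so $v\le c$ near $x$. Since $v$ has no local maximum, $v(x)<c$. Thus $E$ is a closed subset of the compact set $\{v\le c\}$, and $c\le\max_Ev<c$, which is absurd.
\end{proof}

\subsection{Step 3: Translation and the end of the proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $\eta\in(0,\delta)$ so small that the closed $\eta$-neighborhood $K$ of $\{v\le t_0\}$ lies in $\Omega$. By Lemma \ref{lem:touch}, there are vectors $h_j\to0$, $|h_j|\le\eta$, for which the open sets
\[
D_j=\{x\in U_1:\ x+h_j\in U_2\}
\]
are non-empty. If $x\in D_j$, then one of the points $x$, $x+h_j$ lies in $\{v\le t_0\}$. Indeed, otherwise $x\in V_1$ and $x+h_j\in V_2$, contrary to \eqref{eq:ends}. Hence both points lie in the compact set $K$. It follows that
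\[
P_j(x)=\big(v(x)-c\big)\big(v(x+h_j)-c\big)
\]
is continuous on $\bar D_j$, positive in $D_j$ and zero on $\pa D_j$. So $P_j$ attains its maximum at some $x_j\in D_j$. Set $y_j=x_j+h_j$, $a_j=v(x_j)-c>0$ and $b_j=v(y_j)-c>0$. Then
\begin{equation}\label{eq:opp}
b_j\nabla v(x_j)+a_j\nabla v(y_j)=0 .
\end{equation}
In particular, $\nabla v(x_j)\cdot\nabla v(y_j)\le0$. Along a subsequence, $x_j$ and $y_j$ converge to the same point $x_*\in K$. Since $\nabla v$ is continuous, $|\nabla v(x_*)|^2\le0$, and $x_*$ is a critical point.

Take $B$ and $\kappa$ from Lemma \ref{lem:mean}, and fix $j$ with $x_j,y_j\in B$. By \eqref{eq:opp}, some hyperplane $T$ is orthogonal to both $\nabla v(x_j)$ and $\nabla v(y_j)$. As $z\to0$ in $T$, we then have
\[
\alpha(z):=v(x_j+z)-v(x_j)=o(|z|),\qquad\beta(z):=v(y_j+z)-v(y_j)=o(|z|).
\]
The inequality $P_j(x_j+z)\le P_j(x_j)$ reads $(a_j+\alpha)(b_j+\beta)\le a_jb_j$, that is,
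\[
b_j\alpha(z)+a_j\beta(z)\le-\alpha(z)\beta(z)=o(|z|^2).
\]
Averaging over $T_r$ and using \eqref{eq:mean} at $x_j$ and at $y_j$, we obtain
\[
(a_j+b_j)\,\kappa r^2\le o(r^2)\quad\text{as }r\to0 .
\]
This contradiction shows that $\pa\Omega$ is connected.
\end{proof}

\begin{rem}
One can see where the argument stops for Lipschitz solutions. On the annulus $\{a<|x|<1/a\}$, the formulas of \cite{LN} show that the radial derivative of $v=w-\psi_0$ jumps from $-1$ to $1$ across the unit sphere. The gradients on the two sides are opposite, as in \eqref{eq:opp}, but they are not small.
\end{rem}

\begin{rem}
The boundedness of $\Omega$ cannot be omitted from Theorem \ref{thm:conn}. On the slab $\{|x_n|<1\}$, the function $w=-\ln(1-x_n^2)$ satisfies
\[
-S(w)=\frac{2}{(1-x_n^2)^2}\,\mathrm{diag}(x_n^2,\dots,x_n^2,1)\ge0 .
\]
The trace of $S(w)$ on $\{x_n=0\}$ vanishes at every critical point of $w$. This is why we work with $w-\psi$ and not with $w$.
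\end{rem}

\section{Extensions: Theorems \ref{thm:mc} and \ref{thm:cone}}\label{sec:ext}

\subsection{Mean convex boundaries}

\begin{proof}[Proof of Theorem \ref{thm:mc}]
Here $w\in C^1(\bar\Omega)$ satisfies \eqref{eq:visc}. Choose $\rho\in C^2(\bar\Omega)$ which is positive in $\Omega$ and equals $d$ near $\pa\Omega$. We apply Proposition \ref{prop:key} with
\[
\psi=\psi_0+\va\ln\rho,\qquad 0<\va<1 .
\]
Condition (a) is clear, so it is enough to verify (b) for small $\va$.

Consider the matrix
\[
R=\nabla^2\rho-\nabla w\otimes\nabla\rho-\nabla\rho\otimes\nabla w+(\nabla w\cdot\nabla\rho)I,
\]
which is continuous on $\bar\Omega$. The mean curvature of $\pa\Omega$ with respect to $g_u$ is $-e^{-w}\big(\Delta d+(n-1)\nabla w\cdot\nabla d\big)$, and $\nabla^2d\,\nabla d=0$. Therefore the hypothesis says that
\begin{equation}\label{eq:mc}
\tr_TR(x)\le0\quad\text{for }x\in\pa\Omega\text{ and }T=\nabla\rho(x)^\perp .
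\end{equation}
At a critical point of $v=w-\psi$ we have $\nabla w=\nabla\psi_0+s\nabla\rho$, where $s=\va/\rho$. Substituting this into the definition of $S$ gives, at that point,
\[
S(\psi)=S(\psi_0)-sR+(\va^{-1}-1)s^2\,\nabla\rho\otimes\nabla\rho+\tfrac12s^2|\nabla\rho|^2I .
\]

Suppose that (b) fails along a sequence $\va_j\to0$, at critical points $x_j$ and for hyperplanes $T_j$. Let $s_j=\va_j/\rho(x_j)$, and let $p_j$ be the orthogonal projection of $\nabla\rho(x_j)$ onto $T_j$. By \eqref{eq:round}, there is $c_0>0$ independent of $j$ such that
\begin{equation}\label{eq:fail}
c_0+(\va_j^{-1}-1)s_j^2|p_j|^2\le s_j\tr_{T_j}R(x_j).
\end{equation}
As $R$ is bounded, $s_j$ stays away from zero. Hence $\rho(x_j)\to0$, and we may assume that $x_j\to x_*\in\pa\Omega$. For large $j$ we have $|\nabla\rho(x_j)|=1$, so $s_j=|\nabla w(x_j)-\nabla\psi_0(x_j)|$ is also bounded above. Now \eqref{eq:fail} forces $p_j\to0$, which means that $T_j\to\nabla\rho(x_*)^\perp$. Letting $j\to\infty$ in \eqref{eq:fail} and using \eqref{eq:mc}, we get $c_0\le0$, a contradiction.
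\end{proof}

\subsection{General cones}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The cone $\Gamma_2$ entered only through \eqref{eq:alg}, so we need only check \eqref{eq:alg} for $\bar\Gamma$. Suppose that some $\lambda\in\Gamma$ has $\lambda_2+\dots+\lambda_n\le0$. Averaging over the permutations of the last $n-1$ entries gives $(\lambda_1,-t,\dots,-t)\in\Gamma$ with $t\ge0$. Since $\Gamma+\bar\Gamma_n\subset\Gamma$, it follows that $(|\lambda_1|+1,0,\dots,0)\in\Gamma$, contrary to the hypothesis. By symmetry and continuity, any $n-1$ entries of a vector in $\bar\Gamma$ therefore have a non-negative sum. So $\lambda(M)\in\bar\Gamma$ implies $\tr_TM\ge\tr M-\max_i\lambda_i(M)\ge0$ for every hyperplane $T$.
\end{proof}

\end{document}
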